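\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Networks of Thin Fibers: A Short Proof of the Resolvent Convergence
Near the Threshold.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molchanov and Vainberg showed that, near the threshold, the resolvent of the
Laplacian in a network of thin fibers is approximated by the Green function
of a problem on the limiting graph. We give a short self-contained proof
which does not rely on scattering theory. Removing the main transversal mode
from the channels leaves a self-adjoint operator whose spectrum near the
threshold is discrete. The spectral theorem for this operator gives the
gluing conditions, and two Neumann series give the resolvent.
\end{abstract}

\section{Introduction}

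We study the problem
\begin{equation}
(-\varepsilon ^{2}\Delta -\lambda )u=f,\quad x\in \Omega _{\varepsilon
},\qquad Bu=0\ \text{ on }\partial \Omega _{\varepsilon },  \label{h}
\end{equation}
for small $\varepsilon $. Here $\Omega _{\varepsilon }\subset \mathbb{R}^{d}$,
$d\geq 2$, is a network of finitely many channels and junctions. The $j$-th
channel is a cylinder $(0,l_{j})\times \varepsilon \omega $ of a fixed length
$l_{j}\leq \infty $, with coordinates $(t,y)$. A junction is a copy of
$\varepsilon J_{v}$. The sets $\omega \subset \mathbb{R}^{d-1}$ and
$J_{v}\subset \mathbb{R}^{d}$ are fixed bounded connected Lipschitz domains.
The channels are attached along fixed disjoint flat pieces of
$\partial J_{v}$, which we call the \textit{cuts}. An end of a channel with no
junction attached is called free. As $\varepsilon \rightarrow 0$, the network
shrinks to a metric graph $\Gamma $. Its vertices form two sets, $V_{1}$
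(free ends) and $V_{2}$ (junctions). Attaching half-infinite cylinders to all
the cuts of $J_{v}$, we obtain the \textit{spider domain} $\Omega _{v}$.

The boundary condition $B$ is the Dirichlet, the Neumann or the Robin
condition $\varepsilon \partial _{n}u+\alpha u=0$. The coefficient
$\alpha \geq 0$ is bounded and becomes independent of $\varepsilon $ after the
dilation $x\rightarrow x/\varepsilon $. On the channels it depends only on
$y/\varepsilon $. Each free end carries a Dirichlet or Neumann condition,
denoted by $B_{e}$. Let $H_{\varepsilon }$ be the self-adjoint operator of
problem (\ref{h}), and let $R_{\lambda }=(H_{\varepsilon }-\lambda )^{-1}$.

Denote by $\lambda _{0}<\lambda _{1}\leq \dots $ and
$\varphi _{0}>0,\varphi _{1},\dots $ the eigenvalues and the orthonormal
eigenfunctions of $-\Delta $ in $\omega $ with the condition $B$
($\varepsilon =1$). The point $\lambda _{0}$ is the \textit{threshold}. The
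component along $\varphi _{0}$ of a function in a cylinder is its
\textit{main mode}. We are interested in the values
\begin{equation}
\lambda =\lambda _{0}+\varepsilon ^{2}\mu ,\qquad \mu =k^{2},\quad |\mu |<c,
\label{lam}
\end{equation}
where $c$ is arbitrary. The main result of Molchanov and Vainberg in
\cite{MV2} (Theorem 11 there) says that, inside the channels,
$\varepsilon ^{2}R_{\lambda }$ differs by $O(\varepsilon )$ from the Green
operator $G_{\varepsilon }$ of $-\frac{d^{2}}{dt^{2}}-\mu $ on $\Gamma $. The
gluing conditions (GC) which define $G_{\varepsilon }$ involve the scattering
matrices of the spider domains. The estimate holds up to a distance
$C\varepsilon $ from the eigenvalues of the limiting problem, where
$G_{\varepsilon }$ itself is of order $1/\varepsilon $.

Our aim is a simpler proof of this theorem. The continuous spectrum near
$\lambda _{0}$ is produced by the main mode alone. If this mode is removed
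from the cylinders of the spider domains, the resolvent of the remaining
operator has at most a simple pole at the threshold, and the residue
determines the limiting GC. The graph coupled to this operator is a regular
perturbation of the limiting problem, and it differs from the network by
exponentially small terms. We use only the trace and Rellich theorems, the
min-max principle and the spectral theorem. The remainder comes out as
$O(\varepsilon ^{2})$. The statement in \cite{MV2} needs a normalizing factor
and a somewhat larger set of excluded points. Both corrections are explained
after Theorem \ref{main}.

Earlier work is discussed in section 2. The reduced operator and the GC are
introduced in section 3. The coupled problem is solved in section 4, and the
theorem is stated and proved in section 5.

\section{Historical remarks.}

For the Neumann boundary condition, the limit is described by Kirchhoff's GC,
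see \cite{FW,KZ,RS,EP}. Norm resolvent estimates in this case can be found in
\cite{P1} and, for larger junctions, in \cite{CEK}. The Dirichlet problem with
narrow junctions was treated in \cite{P}.

General junctions and boundary conditions were studied by Molchanov and
Vainberg \cite{MV1,MV2} and by Grieser \cite{G}. Grieser obtained complete
expansions of the eigenvalues in bounded networks, and he pointed out the role
of eigenvalues of the spider domains. The simplest earlier treatment of the
resolvent known to us is \cite{MV3}, where exponential accuracy outside the
support of $f$ is also obtained. All these proofs rest on the scattering
theory for the spider domains. In \cite{MV2,MV3} one first continues the
resolvent of a spider domain meromorphically by means of the analytic Fredholm
theory. One then proves that the scattering matrix is unitary and analytic at
the threshold, and estimates the scattering solutions. None of these steps is
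needed below. The scattering matrix appears only in Lemma \ref{scat}, which
serves to identify our GC with those of \cite{MV2}.

Two of our tools are borrowed. The idea of splitting off the open channels
belongs to Pavlov and his coauthors \cite{MPP,HPY}. Their ``intermediate
operator'' has the Dirichlet condition on the main mode at the cuts, and they
express the scattering matrix through its Dirichlet-to-Neumann map. Our
operator $A$ is its Neumann counterpart, and the matrix $N$ below is an
$R$-matrix in the sense of Wigner and Eisenbud \cite{WE}. Gluing local
solutions by smoothly cutting off only the higher modes is taken from
\cite{MV2,G}. Our contribution is the use of $A$ at the threshold and the
uniform solvability of the coupled problem (Lemma \ref{model}). We do not
discuss which GC arise for a given junction; see \cite{Pa,BN} for this
question.

\section{Spider domains without the main mode.}

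In this section we work in the dilated variables, and the longitudinal
coordinate is $s=t/\varepsilon $. For $v\in V_{1}$, let $\Omega _{v}$ be a
half-cylinder with the condition $B_{e}$ on its base. Let $\Omega $ be the
disjoint union of all the domains $\Omega _{v}$. It consists of
$J=\cup J_{v}$ and half-cylinders $Z_{\sigma }=(0,\infty )\times \omega $, one
for each end $\sigma $ of an edge. Let $\nu $ be the total number of cuts.

Boundary problems are understood in the weak sense, through the form
$Q[u]=\int |\nabla u|^{2}+\int_{\partial }\alpha |u|^{2}$, where the second
integral is taken over the Robin part of the boundary. The modes in a cylinder
are orthogonal with respect to $Q$: if $u=\sum u_{n}(s)\varphi _{n}(y)$, then
\begin{equation}
Q[u]=\sum_{n\geq 0}\int (|u_{n}^{\prime }|^{2}+\lambda _{n}|u_{n}|^{2})\,ds.
\label{modes}
\end{equation}

\begin{definition}
Let $\mathcal{H}\subset L^{2}(\Omega )$ consist of the functions whose main
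mode vanishes in every $Z_{\sigma }$. Let $\mathcal{W}\subset \mathcal{H}$
consist of the functions $w$ which belong to $H^{1}(J)$ and to each
$H^{1}(Z_{\sigma })$, vanish on the Dirichlet part of the boundary, and have
the following property. On each cut, the trace from $J$ minus the trace from
$Z_{\sigma }$ is a constant times $\varphi _{0}$. These constants form the
vector $\tau w\in \mathbb{C}^{\nu }$. We denote by $A$ the self-adjoint
operator in $\mathcal{H}$ defined by the form
$Q[w]-\lambda _{0}\Vert w\Vert ^{2}$ on $\mathcal{W}$.
\end{definition}

Here $Q$ is computed in $J$ and in each $Z_{\sigma }$ separately, and
$\mathcal{W}$ carries the piecewise $H^{1}$-norm. The space $\mathcal{W}$ is
dense in $\mathcal{H}$. By the trace theorem, it is complete and $\tau $ is
bounded on it. As usual, $\mathcal{W}\subset \mathcal{H}\subset
\mathcal{W}^{\ast }$, and $A$ is also regarded as a map
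$\mathcal{W}\rightarrow \mathcal{W}^{\ast }$. The adjoint $\tau ^{\ast }$ maps
$\mathbb{C}^{\nu }$ to $\mathcal{W}^{\ast }$. Let $\Pi $ be the orthogonal
projection on $\ker A$.

\begin{lemma}
\label{red}There exist $\delta ,\gamma _{0}>0$ such that the following
statements hold for $|z|\leq \delta $.

1) The rank of $\Pi $ is finite, and
\begin{equation}
(A-z)^{-1}=-z^{-1}\Pi +S(z),\qquad z\neq 0,  \label{pole}
\end{equation}
where $S(z):\mathcal{W}^{\ast }\rightarrow \mathcal{W}$ is analytic for
$|z|\leq \delta $, and $\Pi S(z)=0$.

2) Let $w\in \mathcal{W}$ and $h\in \mathcal{H}$. Let
$\xi =(\xi _{\sigma }(s))$ be locally in $H^{2}$ and satisfy $B_{e}\xi =0$ at
the free ends, and let $\xi (0),\xi ^{\prime }(0)\in \mathbb{C}^{\nu }$ be its
data on the cuts. The function $u=\xi \varphi _{0}+w$ (equal to $w$ in $J$)
satisfies the boundary conditions and the equation
\[
(-\Delta -\lambda _{0}-z)u=(-\xi ^{\prime \prime }-z\xi )\varphi _{0}+h
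\]
in $\Omega $ if and only if $\tau w=\xi (0)$ and
$(A-z)w=\tau ^{\ast }\xi ^{\prime }(0)+h$.

3) Suppose that $w\in H^{1}$ has no main mode and satisfies
$(-\Delta -\lambda _{0}-z)w=0$, $Bw=0$ in a half-cylinder $s>s_{0}$. Then the
$L^{2}$-norms of $w$ and $\partial _{s}w$ over $s>s_{0}+r$ are at most
$e^{-\gamma _{0}r}$ times their norms over $s>s_{0}$.
\end{lemma}

\textbf{Proof.} 1) Dropping the condition on the cuts enlarges the domain of
the form. The resulting operator is the direct sum of an operator in $J$,
which has discrete spectrum, and operators in the $Z_{\sigma }$, which are
bounded below by $\lambda _{1}-\lambda _{0}$ due to (\ref{modes}). By the
min-max principle, the spectrum of $A$ below $\lambda _{1}-\lambda _{0}$ is
discrete. Choose $\delta <\lambda _{1}-\lambda _{0}$ so that $A$ has no
nonzero spectrum in $[-\delta ,\delta ]$. Since $\mathcal{W}$ is the domain of
$(A+\lambda _{0}+1)^{1/2}$, the spectral theorem gives (\ref{pole}).

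2) The condition $\tau w=\xi (0)$ means that $u$ has no jumps on the cuts. In
the same way, the test functions have the form $\eta \varphi _{0}+\psi $,
where $\psi \in \mathcal{W}$ and $\eta (0)=\tau \psi $. By (\ref{modes}) and
an integration by parts, the form $Q-\lambda _{0}-z$ takes the following value
on $u$ and such a function with bounded support:
\[
\langle (A-z)w-\tau ^{\ast }\xi ^{\prime }(0),\psi \rangle
+\sum_{\sigma }\int_{0}^{\infty }(-\xi _{\sigma }^{\prime \prime }-z\xi
_{\sigma })\overline{\eta }_{\sigma }\,ds.
\]
This proves the statement, since $\psi $ runs over a dense subset of
$\mathcal{W}$.

3) We have $w=\sum_{n\geq 1}c_{n}e^{-s\sqrt{\lambda _{n}-\lambda _{0}-z}}
\varphi _{n}$, and the real parts of the roots are at least
$\gamma _{0}=\sqrt{\lambda _{1}-\lambda _{0}-\delta }$. \hfill $\Box $

\medskip
Consider the $\nu \times \nu $ matrix
\begin{equation}
N(z)=\tau (A-z)^{-1}\tau ^{\ast }=-z^{-1}D+N_{0}(z),\qquad D=\tau \Pi \tau
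^{\ast },\quad N_{0}=\tau S\tau ^{\ast }.  \label{N}
\end{equation}
It is symmetric and has one block for each $v\in V_{2}$. The matrix
$D=(\tau \Pi )(\tau \Pi )^{\ast }$ is non-negative, and its range is
$\tau (\ker A)$. Let $P$ be the orthogonal projection on $\ker D$, and let
$P^{\perp }=I-P$. Let $D^{+}$ be equal to $D^{-1}$ on the range of $D$ and to
zero on $\ker D$. Then
\begin{equation}
P\tau \Pi =0,\qquad PD=0,\qquad D^{+}D=P^{\perp }.  \label{alg}
\end{equation}

Let $\lambda =\lambda _{0}+\kappa ^{2}$. A \textit{scattering solution} is a
solution of $(-\Delta -\lambda )u=0$, $Bu=0$ in the spider domains of the form
\[
u=(ae^{-i\kappa s}+a^{\prime }e^{i\kappa s})\varphi _{0}+w,\qquad
a,a^{\prime }\in \mathbb{C}^{\nu },\quad w\in \mathcal{W}.
\]
The \textit{scattering matrix} $T=T(\lambda )$ maps $a$ to $a^{\prime }$. For
a function $\zeta $ on $\Gamma $, we denote by $p,q\in \mathbb{C}^{\nu }$ the
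vectors of the values of $\zeta $ and of $d\zeta /dt$ at the junctions, with
$t$ directed away from the junction. The GC of \cite{MV2} are
\begin{equation}
i\varepsilon (I+T)q-\kappa (I-T)p=0,\qquad \kappa =\varepsilon k.
\label{gc}
\end{equation}

\begin{lemma}
\label{scat}For small $\kappa \neq 0$, each vector $a$ determines a unique
scattering solution. The matrix $T$ is analytic in $\kappa $ at $\kappa =0$,
and $T(\lambda _{0})=I-2P$. Condition (\ref{gc}) is equivalent to
$p=\varepsilon N(\kappa ^{2})q$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{red}, the scattering problem is equivalent to
the relations $w=i\kappa (A-\kappa ^{2})^{-1}\tau ^{\ast }(a^{\prime }-a)$ and
$\tau w=a+a^{\prime }$. They reduce to $(I-i\kappa N)(a-a^{\prime })=2a$. From
(\ref{N}) and (\ref{alg}) we get
\[
(P-i\kappa D^{+})(I-i\kappa N)=I+O(\kappa ),
\]
with an analytic right-hand side. Hence $K=(I-i\kappa N)^{-1}=P+O(\kappa )$
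exists and is analytic, and $T=I-2K$. Since $I+T=-2i\kappa KN$, the left-hand
side of (\ref{gc}) equals $2\kappa K(\varepsilon Nq-p)$. \hfill $\Box $

\medskip
\textbf{Remark.} The range of $P^{\perp }$ consists of the amplitudes
$\tau w$ at infinity of the threshold solutions $(\tau w)\varphi _{0}+w$,
$w\in \ker A$. If there are no such solutions, then $P=I$, and the limiting GC
(\ref{gc0}) below are the Dirichlet conditions. For the Neumann problem,
$\ker A$ consists of the functions which are constant in each $J_{v}$ and
vanish in the cylinders. Then (\ref{gc0}) are Kirchhoff's conditions.

\section{The graph coupled to the junctions.}

Cut the infinite edges of $\Gamma $ at some point $t=t_{0}>0$, and denote the
remaining compact graph by $\Gamma ^{\prime \prime }$. For
$g\in L^{2}(\Gamma ^{\prime \prime })$, extended by zero, consider the problem
\begin{equation}
-\zeta ^{\prime \prime }-k^{2}\zeta =g\ \text{ on }\Gamma ,\qquad
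B_{e}\zeta =0\ \text{ at }V_{1},\qquad \zeta =\beta _{j}e^{ikt}\ \text{ for }
t>t_{0},  \label{gr}
\end{equation}
where the last condition is imposed on the infinite edges. It is equivalent to
$\zeta ^{\prime }(t_{0})=ik\zeta (t_{0})$. Let $\Vert \zeta \Vert _{2}$ be the
sum of the $H^{2}$-norms of $\zeta $ on the edges of
$\Gamma ^{\prime \prime }$, so that $|p|+|q|\leq C\Vert \zeta \Vert _{2}$.

We denote by $G_{\varepsilon }(k)$ the operator $g\rightarrow \zeta $ which
solves (\ref{gr}) with the GC (\ref{gc}). We denote by $G_{0}(k)$ the operator
which solves (\ref{gr}) with the limiting GC
\begin{equation}
Pp=0,\qquad P^{\perp }q=0.  \label{gc0}
\end{equation}
Both operators are considered from $L^{2}(\Gamma ^{\prime \prime })$ to the
space with the norm $\Vert \cdot \Vert _{2}$. Conditions (\ref{gc0}) and
$B_{e}\zeta =0$ define a self-adjoint operator $L_{0}=-d^{2}/dt^{2}\geq 0$ in
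$L^{2}(\Gamma )$, whose form is $\int |\zeta ^{\prime }|^{2}$.

\begin{lemma}
\label{lim}The points $k$ where problem (\ref{gr}), (\ref{gc0}) with $g=0$ has
a nontrivial solution form a discrete subset of the half plane
$\operatorname{Im}k\leq 0$. If such a point is real and nonzero, then $k^{2}$
is an eigenvalue of $L_{0}$. The operator $G_{0}(k)$ is meromorphic in
$\mathbb{C}$, with poles only at these points. Its real nonzero poles are
simple, and a pole at $k=0$ has order at most two.
\end{lemma}

\textbf{Proof.} On each edge of $\Gamma ^{\prime \prime }$,
\[
\zeta =c_{1}\cos kt+c_{2}\frac{\sin kt}{k}-\int_{0}^{t}\frac{\sin k(t-t^{\prime
})}{k}g(t^{\prime })\,dt^{\prime }.
\]
The conditions at the ends of the edges form a square linear system for the
constants, with coefficients entire in $k$. For $\operatorname{Im}k>0$ the
problem is $(L_{0}-k^{2})\zeta =g$, which is uniquely solvable. Thus the
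determinant has no zeros there, and $G_{0}$ is meromorphic by Cramer's rule.
In the same half plane, the norm of $G_{0}$ in $L^{2}$ is at most
$1/\operatorname{dist}(k^{2},[0,\infty ))$. Letting $k$ approach the real axis
vertically, we obtain the orders of the poles. Finally, if $g=0$ and
$k\neq 0$ is real, Green's formula gives $k\sum |\beta _{j}|^{2}=0$. Hence
$\zeta \in L^{2}(\Gamma )$. \hfill $\Box $

\begin{definition}
\label{exc}The exceptional points $k_{j}$ are the points of Lemma \ref{lim},
together with $k=0$ if $\lambda _{0}$ is an eigenvalue of one of the spider
domains. We put $m_{j}=2$ if $k_{j}=0$. Otherwise, $m_{j}$ is the least
positive integer for which $(k-k_{j})^{m_{j}}G_{0}(k)$ is regular at $k_{j}$.
For a constant $C_{0}$, let
\[
U_{\varepsilon }=\{k:\ |k|^{2}<c,\ \ |k-k_{j}|^{m_{j}}>C_{0}\varepsilon \
\text{ whenever }|k_{j}|^{2}\leq c\}.
\]
\end{definition}

The set $U_{\varepsilon }$ is connected when $\varepsilon $ is small. By Lemma
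\ref{lim},
\begin{equation}
1+\Vert G_{0}(k)\Vert \leq \frac{C_{1}}{C_{0}\varepsilon },\qquad k\in
U_{\varepsilon },\quad C_{0}\varepsilon \leq 1,  \label{G0}
\end{equation}
where $C_{1}$ depends neither on $C_{0}$ nor on $\varepsilon $.

We now couple (\ref{gr}) to the operator $A$ by the equations
\begin{equation}
(A-z)w=\varepsilon \tau ^{\ast }q+\varepsilon ^{2}h,\qquad \tau w=p,\qquad
z=\varepsilon ^{2}k^{2}.  \label{cpl}
\end{equation}
If $h=0$, the elimination of $w$ gives $p=\varepsilon N(z)q$. By Lemma
\ref{scat}, this is exactly the GC (\ref{gc}).

\begin{lemma}
\label{model}If $C_{0}$ is large enough and $\varepsilon $ is small enough,
then problem (\ref{gr}), (\ref{cpl}) has a unique solution $(\zeta ,w)$ for
all $k\in U_{\varepsilon }\setminus \{0\}$,
$g\in L^{2}(\Gamma ^{\prime \prime })$ and $h\in \mathcal{H}$. The solution
operator is analytic in $k$, and
\begin{equation}
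\Vert \zeta \Vert _{2}+\Vert w\Vert _{\mathcal{W}}\leq C\varepsilon
^{-1}(\Vert g\Vert +\Vert h\Vert ).  \label{est}
\end{equation}
The operator $G_{\varepsilon }(k)$ is analytic in the whole of
$U_{\varepsilon }$, and
\begin{equation}
\Vert G_{\varepsilon }-G_{0}\Vert \leq C\varepsilon (1+\Vert G_{0}\Vert )^{2}.
\label{diff}
\end{equation}
\end{lemma}

\textbf{Proof.} The first equation in (\ref{cpl}) determines $w$, and the
second one becomes
\[
p-\varepsilon N(z)q=\varepsilon ^{2}\tau (A-z)^{-1}h.
\]
We remove the pole at $z=0$ by applying the invertible matrix
$M=P-\varepsilon k^{2}D^{+}$ to both sides. By (\ref{pole}), (\ref{N}) and
(\ref{alg}), the result is
\begin{equation}
Pp-P^{\perp }q=\varepsilon (\ell \zeta +\ell _{1}h),  \label{reg}
\end{equation}
where
\[
\ell \zeta =k^{2}D^{+}p+MN_{0}(z)q,\qquad \ell _{1}h=D^{+}\tau \Pi
h+\varepsilon M\tau S(z)h.
\]
The maps $\ell $ and $\ell _{1}$ are analytic in the whole disk $|k|^{2}<c$,
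and they are bounded there uniformly in $\varepsilon $. Thus (\ref{reg}) is a
small perturbation of (\ref{gc0}).

For $b\in \mathbb{C}^{\nu }$, fix a smooth function $\eta _{b}$ on the edges
which is linear in $b$, is supported near $V_{2}$, and has the data $p=Pb$,
$q=-P^{\perp }b$. The unique solution of (\ref{gr}) with
$Pp-P^{\perp }q=b$ is $G_{0}g+Yb$, where
$Yb=\eta _{b}+G_{0}(\eta _{b}^{\prime \prime }+k^{2}\eta _{b})$. Therefore
problem (\ref{gr}), (\ref{reg}) is equivalent to the equation
\[
\zeta =G_{0}g+\varepsilon Y\ell \zeta +\varepsilon Y\ell _{1}h.
\]
Since $\Vert Y\Vert \leq C(1+\Vert G_{0}\Vert )$, estimate (\ref{G0}) allows
us to fix $C_{0}$ so that $\Vert \varepsilon Y\ell \Vert \leq 1/2$ in
$U_{\varepsilon }$. The Neumann series gives a unique solution $\zeta $,
analytic in $U_{\varepsilon }$, together with its estimate in (\ref{est}) and
the bound (\ref{diff}).

It remains to estimate $w$. The part
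$(I-\Pi )w=\varepsilon S(z)(\tau ^{\ast }q+\varepsilon h)$ satisfies
(\ref{est}), and hence so does the vector $\tau \Pi w=p-\tau (I-\Pi )w$. Let
$\Pi _{0}$ be the orthogonal projection on $\ker A\cap \ker \tau $. Since
$\ker A$ is finite-dimensional,
\[
\Vert \Pi w\Vert _{\mathcal{W}}\leq C(|\tau \Pi w|+\Vert \Pi _{0}w\Vert ).
\]
As $\Pi _{0}\tau ^{\ast }=0$, equation (\ref{cpl}) gives
$\Pi _{0}w=-k^{-2}\Pi _{0}h$. If $\Pi _{0}\neq 0$, then $\lambda _{0}$ is an
eigenvalue of a spider domain, by part 2 of Lemma \ref{red} with $\xi =0$. In
this case the point $k=0$ is exceptional, and
$|k|^{-2}<(C_{0}\varepsilon )^{-1}$ in $U_{\varepsilon }$. \hfill $\Box $

\section{Asymptotics of the resolvent.}

Let $\Gamma ^{\prime }\subset \Gamma $ be a finite union of closed bounded
segments which contains no points of $V_{2}$. We choose $t_{0}$ so that
$\Gamma ^{\prime }\subset \Gamma ^{\prime \prime }$. Let
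$C_{\varepsilon }^{\prime }$ be the part of the channels lying over
$\Gamma ^{\prime }$. For $f\in L^{2}(C_{\varepsilon }^{\prime })$, extended by
zero, put
\[
\widehat{f}(t)=\int_{\varepsilon \omega }f(t,y)\phi _{\varepsilon
}(y)\,dy,\qquad \phi _{\varepsilon }(y)=\varepsilon ^{(1-d)/2}\varphi
_{0}(y/\varepsilon ).
\]
Thus $\phi _{\varepsilon }\widehat{f}$ is the main mode of $f$.

\begin{theorem}
\label{main}For every $c>0$ there exist positive constants $C_{0}$, $C$,
$\gamma $, $\varepsilon _{0}$ with the following property. Let
$\varepsilon <\varepsilon _{0}$, $f\in L^{2}(C_{\varepsilon }^{\prime })$, and
let $\lambda $ be given by (\ref{lam}). Then $R_{\lambda }f$, as a function of
$k$ with values in $L_{loc}^{2}(\Omega _{\varepsilon })$, extends analytically
from the upper half plane to $U_{\varepsilon }$. For all
$k\in U_{\varepsilon }$,
\begin{equation}
\Vert \varepsilon ^{2}R_{\lambda }f-\phi _{\varepsilon }G_{\varepsilon }
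\widehat{f}\Vert _{L^{2}(C_{\varepsilon }^{\prime })}\leq C\varepsilon
^{2}\Vert f-\phi _{\varepsilon }\widehat{f}\Vert +Ce^{-\gamma /\varepsilon
}\Vert f\Vert .  \label{res}
\end{equation}
\end{theorem}

\textbf{Remarks.} 1) The right-hand side of (\ref{res}) is at most
$C\varepsilon ^{2}\Vert f\Vert $, while the bound in \cite{MV2} is
$C\varepsilon \Vert f\Vert $. The estimate is printed there without the factor
$\varepsilon ^{2}$ in front of $R_{\lambda }$, and with the Green function of
the opposite sign. The factor cannot be omitted. If
$f=\eta (t)\varphi _{1}(y/\varepsilon )$ with
$\eta \in C_{0}^{\infty }(\Gamma ^{\prime })$, then $\widehat{f}=0$, and Step 3
below shows that $R_{\lambda }f$ is close to
$f/(\lambda _{1}-\lambda _{0})$. The same example shows that the order
$\varepsilon ^{2}$ is sharp. By (\ref{diff}), one can replace
$G_{\varepsilon }$ by $G_{0}$ with an error $O(\varepsilon )$ on compact sets
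without exceptional points.

2) In the half plane $\operatorname{Im}k\geq 0$, and for all $k$ if the
network is bounded, the excluded values of $\mu $ lie within $C\varepsilon $
of the eigenvalues of $L_{0}$ and, possibly, of zero. For unbounded networks
we also exclude small disks around the resonances of the graph
($\operatorname{Im}k_{j}<0$). Their radius is $C_{0}\varepsilon $ for simple
poles.

3) Only the eigenvalues are excluded in \cite{MV2}, but in general the other
exceptional points cannot be dropped. By Remark 1 and the Cauchy formula,
$R_{\lambda }$ is singular somewhere near each pole of $G_{0}$ on
$\Gamma ^{\prime }$. In the Neumann case, $G_{0}$ has a pole at $k=0$ for any
spider domain. It has poles at the roots of $e^{2ikl}=-3$ if a junction joins
two infinite channels and a channel of length $l$ with a free end. Finally, if
$\Omega _{\varepsilon }$ is a spider domain with the eigenvalue
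$\lambda _{0}$, then $R_{\lambda }$ has a pole at $k=0$ whether or not $G_{0}$
has one.

\medskip
\textbf{Proof.} We dilate the network by $1/\varepsilon $. This multiplies all
the norms in (\ref{res}) by the same factor and turns $H_{\varepsilon }$ into
$-\Delta $. We write a function on the dilated network as
$f=g(\varepsilon s)\varphi _{0}+h$, where $h$ has no main mode in the channels
and $h=f$ in the junctions. Then
$\Vert f\Vert ^{2}=\varepsilon ^{-1}\Vert g\Vert ^{2}+\Vert h\Vert ^{2}$, and
$\phi _{\varepsilon }G_{\varepsilon }\widehat{f}$ becomes
$\varphi _{0}G_{\varepsilon }g$. Let $X$ be the space of all $f\in L^{2}$ for
which $g$ is supported in $\Gamma ^{\prime \prime }$. Let
$\Vert \cdot \Vert ^{\prime }$ be the $L^{2}$-norm over the dilated set
$C_{\varepsilon }^{\prime }$. The constant $\gamma >0$ may decrease from line
to line. We assume that $k\neq 0$; the estimate at $k=0$ follows by
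continuity.

\smallskip
\textit{Step 1. Construction of the resolvent.} Let $f\in X$. Split each
finite channel in the middle, move the two halves of $h$ to the corresponding
half-cylinders $Z_{\sigma }$, and extend them by zero. Leave $h$ unchanged in
the junctions and in the infinite channels. We obtain a function
$\widetilde{h}\in \mathcal{H}$ with the same norm as $h$. Let $(\zeta ,w)$ be
the solution given by Lemma \ref{model} for the data $g,\widetilde{h}$, and
let $w_{\sigma }$ be the restriction of $w$ to $Z_{\sigma }$. Put $Ff=w$ in
the junctions and
\[
Ff=\zeta (\varepsilon s)\varphi _{0}+\sum_{\sigma }\chi _{\sigma }w_{\sigma }
\]
in the $j$-th channel, where the sum is taken over the ends of this channel.
In each term of the sum, $s$ is the distance from the end $\sigma $ and
$\chi _{\sigma }=\chi (\varepsilon s/l_{j})$. Here $\chi $ is a fixed smooth
function equal to one on $[0,2/3]$ and to zero on $[5/6,\infty )$. In an
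infinite channel $\chi _{\sigma }=1$.

Near a vertex, $Ff$ coincides with $\zeta (\varepsilon s)\varphi _{0}+w$, and
part 2 of Lemma \ref{red} applies due to (\ref{cpl}). Along the channels we
use the Leibniz rule. Thus $Ff$ satisfies the boundary conditions, and
\begin{equation}
(-\Delta -\lambda )Ff=\varepsilon ^{2}(f-Ef),\qquad Ef=\varepsilon
^{-2}\sum_{\sigma }(2\chi _{\sigma }^{\prime }\partial _{s}w_{\sigma }+\chi
_{\sigma }^{\prime \prime }w_{\sigma }).  \label{par}
\end{equation}
The function $Ef$ has no main mode, so $E$ maps $X$ to itself. In
$Z_{\sigma }$, the support of $\chi _{\sigma }^{\prime }$ lies at least
$l_{j}/(6\varepsilon )$ beyond the support of $\widetilde{h}$. Hence part 3 of
Lemma \ref{red} and (\ref{est}) give
\[
\Vert Ef\Vert \leq Ce^{-\gamma /\varepsilon }\Vert f\Vert ,\qquad \Vert
Ff\Vert ^{\prime }\leq C\varepsilon ^{-3/2}\Vert f\Vert .
\]
If $\operatorname{Im}k>0$, then $\zeta $ decays at infinity, and $Ff$ belongs
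to the domain of $H_{\varepsilon }$. If also $k^{2}$ is not real, then
(\ref{par}) implies
\begin{equation}
\varepsilon ^{2}R_{\lambda }f=F(I-E)^{-1}f,\qquad f\in X.  \label{RF}
\end{equation}
The right-hand side is analytic in $U_{\varepsilon }\setminus \{0\}$ with
values in $L_{loc}^{2}$. If $0\in U_{\varepsilon }$, it is bounded near
$k=0$, and the singularity there is removable. Thus (\ref{RF}) provides the
analytic extension, and
\begin{equation}
\Vert \varepsilon ^{2}R_{\lambda }f\Vert ^{\prime }\leq C\varepsilon
^{-3/2}\Vert f\Vert ,\qquad f\in X,\quad k\in U_{\varepsilon }.  \label{rough}
\end{equation}

Now let $f$ be supported over $\Gamma ^{\prime }$. It is enough to prove
(\ref{res}) in the cases $h=0$ and $g=0$ separately.

\smallskip
\textit{Step 2. The main mode.} Let $h=0$. Then $\zeta =G_{\varepsilon }g$.
The functions $w_{\sigma }$ vanish for the free ends $\sigma $, and for the
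other ends they solve the homogeneous equation for all $s>0$. The support of
$f$ and the set where the norm $\Vert \cdot \Vert ^{\prime }$ is taken lie at
a distance of order $1/\varepsilon $ from the junctions. So part 3 of Lemma
\ref{red} and (\ref{est}) give
\[
\Vert Ff-\varphi _{0}G_{\varepsilon }g\Vert ^{\prime }\leq Ce^{-\gamma
/\varepsilon }\Vert f\Vert .
\]
By (\ref{RF}), $\varepsilon ^{2}R_{\lambda }f-Ff=\varepsilon ^{2}R_{\lambda
}Ef$, and this term is exponentially small due to (\ref{rough}).

\smallskip
\textit{Step 3. The higher modes.} Let $g=0$. We may assume that $h$ is
supported in one channel. Extend this channel to infinity through each of its
ends which is attached to a junction. In the resulting cylinder,
$-\Delta \geq \lambda _{1}$ on functions with no main mode. Hence the problem
$(-\Delta -\lambda )u=\varepsilon ^{2}h$, $Bu=0$ has a solution of this kind
which is analytic in $k$ and satisfies
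$\Vert u\Vert _{H^{1}}\leq C\varepsilon ^{2}\Vert h\Vert $.

Let $\theta (t)$ be a smooth function which vanishes near the junction ends of
the edge and beyond them. We take it equal to one outside a small neighborhood
of these ends, and in particular near $\Gamma ^{\prime }$. Then
$\theta (\varepsilon s)u$ belongs to the domain of $H_{\varepsilon }$, and part
3 of Lemma \ref{red} gives
\[
(-\Delta -\lambda )(\theta u)=\varepsilon ^{2}(h+r),\qquad r\in X,\quad \Vert
r\Vert \leq Ce^{-\gamma /\varepsilon }\Vert h\Vert .
\]
Therefore $\varepsilon ^{2}R_{\lambda }h=\theta u-\varepsilon ^{2}R_{\lambda
}r$, first for non-real $\lambda $ with $\operatorname{Im}k>0$, and then in
$U_{\varepsilon }$ by analyticity. By (\ref{rough}),
$\Vert \varepsilon ^{2}R_{\lambda }h\Vert ^{\prime }\leq C\varepsilon
^{2}\Vert h\Vert $. This is (\ref{res}) for $g=0$. \hfill $\Box $

\end{document}
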